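\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Maximum yield of the repetitive Penrose process in Kerr-Taub-NUT and Kerr black hole spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest total energy that a repetitive Penrose process with neutral test particles can take from a Kerr-Taub-NUT black hole (BH). We allow decays and collisions at any point, with any masses and momenta. First, we show that such an event can gain energy exactly between the inner boundary of the photon region and the ergosurface. We then derive a sharp bound on the energy gained per unit of angular momentum removed, and integrate it to obtain the optimal yield. For initial spin $a=M$ and gravitomagnetic charge $l=0.2M$, the optimum lies between $5.1\%$ and $7.2\%$ of the BH mass, while the published sequences give less than $1\%$. For the Kerr BH we prove the same sharp bound for arbitrary finite cascades of decays and collisions. It implies that $M\sqrt{\hat r_{ph}}\,(6-\hat r_{ph})$ cannot decrease, where $\hat r_{ph}\le2$ is the prograde photon radius in units of $M$. For a nearly extremal Kerr BH the optimal yield is therefore $1-5/(4\sqrt2)\simeq11.6\%$ of the mass, well below the $29.3\%$ allowed by the irreducible mass.
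\end{abstract}

\maketitle

\section{Introduction}

A rotating black hole (BH) loses energy when it captures a particle of negative energy. In the Penrose process~\cite{Penrose}, this particle is produced by a decay in the ergoregion, and a second fragment carries the surplus to infinity. The gain of a single decay is limited~\cite{BPT,Wald}, which has motivated collisional~\cite{Piran,Schnittman} and electromagnetic~\cite{BZ} mechanisms. The total gain is bounded through the irreducible mass~\cite{Christodoulou}, and for an extremal Kerr BH it cannot exceed $29.3\%$ of the mass.

How much of this energy can particles sent from infinity actually recover? Zhang and Prakapenia~\cite{Zhang} analyzed the irreversibility of equatorial decays at a radial turning point and found that such decays require $a>M/\sqrt2$. Ruffini et al.~\cite{Ruffini1,Ruffini2} iterated these decays at a fixed value of $r/M$, updating the BH after each one. Their sequences stop after about one per cent of the mass has been extracted. The scheme has since been applied to many other spacetimes, see e.g.\ Refs.~\cite{Alipour,Afshar,Wu}. In particular, Alloqulov, Ahmedov and Yuan~\cite{AAY} treated the Kerr-Taub-NUT (KTN) BH numerically. They used a quasi-equatorial approximation, since generic KTN geodesics do not stay in the equatorial plane~\cite{Cebeci}.

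The closest general result that we know is Ref.~\cite{Threshold}. It proves that, in the Kerr spacetime, sequences of collisions of neutral particles supplied from infinity can gain energy if and only if $a>M/\sqrt2$. It also treats the optimal recovery ratio for collisions inside the prograde photon orbit. That threshold says when extraction is possible, and the iterations above give the yield of particular protocols. To our knowledge, the largest total yield has not been determined.

Here we determine it. We prove that the captured energy $\cE$ and angular momentum $\cL$ obey
\begin{equation}\label{main}
\cE\ge\Omega_*\cL ,
\end{equation}
where $\Omega_*$ is strictly smaller than the angular velocity of the horizon, and that this bound is sharp. For the KTN BH, Eq.~(\ref{main}) holds for every decay or collision, with no equatorial or turning-point assumption. For the Kerr BH it holds for every finite cascade, and its special case $\Omega_*=0$ is the threshold of Ref.~\cite{Threshold}.

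Section~\ref{sec:frame} describes the spacetime and the processes considered. Section~\ref{sec:stop} gives the exact stopping conditions and proves Eq.~(\ref{main}). The maximum yield is obtained in Section~\ref{sec:results}, and we conclude in Section~\ref{sec:concl}.

\section{Spacetime and theoretical framework}\label{sec:frame}

The KTN metric with mass $M>0$, spin $a>0$ and gravitomagnetic charge $l$ is
\begin{equation}
ds^2=-\frac{\Delta}{\Sigma}(dt-\chi\,d\phi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}(\rho^2d\phi-a\,dt)^2 ,
\end{equation}
with
\begin{equation}
\Delta=r^2-2Mr+a^2-l^2,\quad \Sigma=r^2+(l+a\cos\theta)^2,\quad \chi=a\sin^2\theta-2l\cos\theta,\quad \rho^2=r^2+a^2+l^2 .
\end{equation}
We assume $a^2<M^2+l^2$ and treat the extremal BH as a limit. We write
\begin{equation}
\delta=\sqrt\Delta,\qquad A=a\sin\theta,\qquad \beta=1-M/r ,
\end{equation}
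and a hat denotes a length in units of $M$. The horizon lies at $r_+=M+\sqrt{M^2+l^2-a^2}$ and rotates with angular velocity $\Omega_H=a/\rho^2(r_+)$. The ergoregion is the set $\delta<A$, that is, $r<r_E(\theta)=M+\sqrt{M^2+l^2-a^2\cos^2\theta}$.

Consider a particle of mass $\mu\ge0$, energy $E=-p_t$ and angular momentum $L=p_\phi$. Up to a common factor $\sqrt\Sigma$, its momentum components in Carter's orthonormal frame are
\begin{equation}
U=\frac{\rho^2E-aL}{\delta},\qquad W=\delta\,p_r,\qquad Z=p_\theta,\qquad D=\frac{L-\chi E}{\sin\theta}.
\end{equation}
The momentum is future directed when $U>0$, and $W$ has the sign of the radial velocity. The mass shell condition and the identity $\rho^2-a\chi=\Sigma$ give
\begin{equation}\label{shell}
U^2-W^2-Z^2-D^2=\Sigma\mu^2,\qquad \Sigma E=\delta U+AD .
\end{equation}
The quantity $K=Z^2+D^2+\mu^2(l+a\cos\theta)^2\ge0$ is conserved along geodesics~\cite{Carter}. The exact radial equation is therefore
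\begin{equation}\label{radial}
R(r)\equiv\Delta W^2=(\rho^2E-aL)^2-\Delta\,(K+\mu^2r^2).
\end{equation}
For $l\neq0$ the symmetry axis is singular, but this does not affect our results. The upper bounds use only Eqs.~(\ref{shell}) and (\ref{radial}). The constructions can be realized with $L\ne\pm2lE$, and such geodesics never meet the axis.

In an \emph{event}, finitely many neutral particles arrive from infinity on geodesics and meet at one point outside the horizon. There they turn into finitely many products, with conservation of four-momentum. Each product escapes to infinity or is captured. A decay is an event with one incident particle. Let $\cE$ and $\cL$ be the total captured energy and angular momentum, so that the energy gain is $E_{out}-E_{in}=-\cE$. As in Refs.~\cite{Ruffini2,AAY}, the repetitive process is a sequence of events with $\cE<0$, each followed by the update
\begin{equation}\label{update}
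M_{n+1}=M_n+\cE_n,\qquad J_{n+1}=J_n+\cL_n,\qquad a_n=J_n/M_n,\qquad l\ \text{fixed}.
\end{equation}

The process is controlled by two functions,
\begin{equation}\label{GOm}
G(r,\theta)=\frac{2\delta(\delta+A)}{\beta\Sigma},\qquad
\Omega(r,\theta)=a\left(\rho^2+\frac{\delta\Sigma}{A-\delta}\right)^{-1}.
\end{equation}
The second formula applies in the ergoregion, and we set $\Omega=0$ outside it. At fixed $\theta$, the function $\Omega$ decreases strictly from $\Omega_H$ at $r_+$ to zero at $r_E$.

\begin{lemma}\label{lemG}
For each $\theta$, the equation $G=1$ has exactly one root $r_\gamma(\theta)>r_+$. The root is simple, with $G<1$ below it and $G>1$ above it.
\end{lemma}

\emph{Proof.} We have $G\to0$ as $r\to r_+$ and $G\to2$ as $r\to\infty$. Moreover,
\begin{equation}
\partial_r\ln G=\frac1r+\frac{M^2+l^2-a^2}{(r-M)\Delta}+\frac{2r}{\Sigma}\left(\frac1G-1\right),
\end{equation}
which is positive wherever $G\le1$. \hfill$\square$

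The surface $r=r_\gamma(\theta)$ is the inner boundary of the photon region found in Ref.~\cite{GPL}. The constant in Eq.~(\ref{main}) is
\begin{equation}\label{Omstar}
\Omega_*(M,a,l)=\max_\theta\,\Omega\big(r_\gamma(\theta),\theta\big),\qquad 0\le\Omega_*<\Omega_H .
\end{equation}

\section{Iterative stopping conditions}\label{sec:stop}

\subsection{Decays and collisions in the KTN spacetime}

We begin with a constraint on every particle that is connected with infinity.

\begin{lemma}\label{lemInf}
If $E>0$, $U(r)>0$ and $R\ge0$ on $[r,\infty)$, then at the radius $r$
\begin{equation}\label{inf}
\beta\,(U-|W|)\le2\delta E,\qquad\text{or equivalently}\qquad(\delta+A)(U-|W|)\le G\,\Sigma E .
\end{equation}
\end{lemma}

\emph{Proof.} Let $r'>r$ and $\tau=r'^2-r^2$. Quantities without an argument are evaluated at $r$. Since $r'-r\le\tau/(2r)$, we have $\Delta(r')\ge\Delta+\beta\tau$. Also $K+\mu^2r'^2\ge U^2-W^2\ge0$. Hence
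\begin{equation}
0\le R(r')\le(\delta U+E\tau)^2-(\Delta+\beta\tau)(U^2-W^2)=\Delta W^2+\big[2\delta EU-\beta(U^2-W^2)\big]\tau+E^2\tau^2 .
\end{equation}
Divide by $\tau$ and choose $\tau=\delta|W|/E$, or let $\tau\to0$ if $W=0$. This gives $\beta(U^2-W^2)\le2\delta E(U+|W|)$, which is Eq.~(\ref{inf}). \hfill$\square$

The hypothesis $E>0$ holds for any particle that is ever outside the ergoregion, by Eq.~(\ref{shell}).

\begin{theorem}\label{thmEvent}
Consider events at a point $(r_p,\theta)$ of the KTN spacetime.
\begin{itemize}
\item[(a)] If $r_p\le r_\gamma(\theta)$, then $E_{out}\le G(r_p,\theta)E_{in}\le E_{in}$.
\item[(b)] If an event gains energy, then $r_\gamma(\theta)<r_p<r_E(\theta)$, $\cL<0$ and $\cE/\cL\le\Omega(r_p,\theta)$.
\item[(c)] If $r_\gamma(\theta)<r_p<r_E(\theta)$, there are two-body decays of massive particles that gain energy with $\cE/\cL$ arbitrarily close to $\Omega(r_p,\theta)$.
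\end{itemize}
Consequently every event obeys Eq.~(\ref{main}). When gain is possible, $\Omega_*$ is the supremum of $\cE/\cL$ over all events that gain energy.
\end{theorem}

\emph{Proof.} (a) We first show that incident particles have $W\le0$ at the event, and escaping ones have $W\ge0$. Otherwise the particle would have a turning point $r'<r_p$ with $R\ge0$ on $[r',\infty)$. Consider the momentum at $(r',\theta)$ with the same constants of motion. It has the same $Z$ and $D$, and $W=0$. Equations~(\ref{shell}) and (\ref{inf}) at that point give
\[
\Sigma E\le(\delta+A)U\le G(r',\theta)\,\Sigma E ,
\]
which is impossible because $G(r',\theta)<1$.

The sum of $U+W$ is conserved at the event, and $U+W\ge0$ for each captured product. Therefore
\begin{equation}
\Sigma E_{out}\le(\delta+A)\sum_{\rm escaping}(U+W)\le(\delta+A)\sum_{\rm incident}(U-|W|)\le G\,\Sigma E_{in}.
\end{equation}

(b) Part (a) gives $r_p>r_\gamma$. The sum of the captured momenta is a future-directed causal vector of energy $\cE<0$. For this vector, Eq.~(\ref{shell}) gives $\Sigma|\cE|\le(A-\delta)U$. Hence $\delta<A$, and
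\begin{equation}
-a\cL=\rho^2|\cE|+\delta U\ge\left(\rho^2+\frac{\delta\Sigma}{A-\delta}\right)|\cE| .
\end{equation}
Equality holds when this vector has $D=-U$.

(c) Let $k_\pm$ be the null momenta with $(U,W,Z,D)=(1,0,0,\pm1)$ at the decay point. Keep $\theta$ fixed as a parameter and put $h_\pm(r)=(\delta\pm A)/\Sigma$. The radial equation of $k_\pm$ reads $W^2=U^2-1$, with
\begin{equation}
U(r)-1=\frac{\Sigma}{\delta}\big[h_\pm(r_p)-h_\pm(r)\big].
\end{equation}
For $r>r_\gamma$ we have $\partial_r\ln h_+=(2r/\Sigma)(1/G-1)<0$. So for $k_+$ the cubic polynomial $R(r)/(r-r_p)$ is positive on $[r_p,\infty)$, and its leading coefficient is $E^2>0$. In the ergoregion $\partial_rh_->0$, so for $k_-$ the cubic is negative on $[r_+,r_p]$. Both properties persist under small changes of the momentum that keep $W=0$ at $r_p$, and under small changes of the BH parameters. Such momenta near $k_+$ thus come from infinity and return to it, while those near $k_-$ are captured.

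For small $s>0$, the parent $p_0=k_++sk_-$ therefore arrives from infinity. It can decay into $p_1=sk_-$, which is captured, and $p_2=k_+$, which escapes. This decay has $\cE<0$ and $\cE/\cL=\Omega(r_p,\theta)$. A small perturbation makes both fragments massive.

Finally, Eq.~(\ref{main}) follows from (b) when $\cE<0$. It is trivial when $\cE\ge0\ge\cL$. When $\cL>0$ it follows from $\cE\ge\Omega_H\cL$, which holds because each captured particle has $U>0$ down to the horizon. \hfill$\square$

Theorem~\ref{thmEvent} gives the exact stopping condition. Gain is possible at the angle $\theta$ if and only if $G(r_E,\theta)>1$, that is, $4A^2>\beta\Sigma$ at $r_E$. With $y=a\cos\theta$, the process can therefore be continued if and only if $a>a_c(M,l)$, where
\begin{equation}\label{ac}
a_c^2=\min_{y^2\le M^2+l^2}\left[y^2+\frac14\Big(1-\frac Mr\Big)\big(r^2+(l+y)^2\big)\right]_{r=M+\sqrt{M^2+l^2-y^2}}>0 .
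\end{equation}
For $l=0$ the bracket is a concave function of $r\in[M,2M]$ with its only minimum at $y=0$. This gives the known value $a_c=M/\sqrt2$~\cite{Zhang,Threshold}. To second order in $y$ and $l$, the bracket equals $M^2/2+3y^2/4+ly/4+l^2/2$. Hence
\begin{equation}
a_c^2=\tfrac12M^2+\tfrac{23}{48}\,l^2+O(l^4/M^2),
\end{equation}
with the minimum at $y\simeq-l/6$. For any $l\ne0$, the bracket has the value $(M^2+l^2)/2$ and a nonzero slope at $y=0$. Thus $a_c^2<(M^2+l^2)/2$, and the last useful decays lie off the equatorial plane.

\subsection{Arbitrary cascades in the Kerr spacetime}

One could try to beat Eq.~(\ref{main}) by letting the products interact again, so that energy is relayed outward from near the horizon. We now exclude this for $l=0$. In this case both $G$ and $\Omega$ are largest on the equator at each $r$. Hence $\Omega_*=\Omega(r_{ph},\pi/2)$, where $r_{ph}=r_\gamma(\pi/2)$ is the prograde photon radius.

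A \emph{cascade} is a finite set of future-directed causal geodesic segments outside the horizon, joined at vertices where four-momentum is conserved. Each segment comes from infinity or starts at a vertex. It ends at a vertex, is captured, or continues forever. Bound and non-equatorial segments are allowed.

\begin{theorem}\label{thmCascade}
In a Kerr spacetime with $0<a<M$, every cascade obeys $\cE\ge\Omega_*\cL$.
\end{theorem}

\emph{Proof.} The case $\cE\ge0$ is handled as in Theorem~\ref{thmEvent}, so let $\cE<0$. We compare the cascade with a single equatorial photon that carries $\cE$ and $\cL$.

\emph{Step 1: motion in $r<r_{ph}$.} A prime now denotes $d/d(r^2)$. Equation~(\ref{radial}) gives
\begin{equation}\label{Wprime}
(W^2)'=-F-\mu^2,\qquad F=\frac{U(\beta U-2\delta E)}{\Delta}.
\end{equation}
By Eq.~(\ref{shell}), $F\ge\beta(1-G)U^2/\Delta>0$ for any particle in this region. So $|W|$ grows inward, and an ingoing particle never turns back. The part of the cascade in $r<r_{ph}$ thus consists of finitely many radially monotone arcs. Set $\sigma_i=1$ for ingoing arcs and $\sigma_i=-1$ for outgoing ones.

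Below, all sums run over the arcs that cross the radius $r$. Away from the finitely many radii of vertices and turning points, the conservation laws give $\sum\sigma_i(E_i,L_i)=(\cE,\cL)$. Define
\begin{equation}
\Pi(r)=\sum|W_i| .
\end{equation}
The jump of $\Pi$ at a vertex is the sum of $W$ over the products minus its sum over the incident particles, which is zero. At a turning point $W=0$. So $\Pi$ extends to a continuous function. It is positive on $(r_+,r_{ph})$, because $\cE\ne0$ forces some arc to be present just above each radius, and $|W|$ grows inward along that arc.

Near the horizon only captured arcs remain. Each has $\rho^2E_i-aL_i>0$ at $r_+$, since otherwise $U_i$, and with it $|W_i|$, would tend to zero.

\emph{Step 2: the comparison photon.} Put $d=L-aE$, so that $r^2E=\delta U+ad$. Let $\cU$ and $\cD$ be the values of $U$ and $d$ built from $(\cE,\cL)$. We have $\cU\to+\infty$ at the horizon and $\cU<0$ at large $r$. Let $r_1$ be the first radius where $\cU=|\cD|$. Since $\cE<0$,
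\begin{equation}\label{neg}
\cD<0,\qquad \delta\,\cU<a|\cD|,\qquad\delta<a\qquad\text{on }(r_+,r_1].
\end{equation}
At $r_1$ the pair $(\cU,\cD)$ is proportional to that of $k_-$ on the equator, so $\cL<0$ and $\cE/\cL=\Omega(r_1,\pi/2)$. It therefore suffices to prove $r_1\ge r_{ph}$.

Suppose that $r_1<r_{ph}$. On $(r_+,r_1)$ define
\begin{equation}
\cW=\sqrt{\cU^2-\cD^2},\qquad u=\frac{(\cU,\cD)}{\cW},\qquad v_i=\frac{\sigma_i\,(U_i,d_i)}{|W_i|},\qquad\text{so that}\qquad\sum|W_i|\,v_i=\cW u .
\end{equation}
For a two-component vector $v=(U_v,d_v)$ let $N(v)=U_v^2-d_v^2$. Then $N(u)=1$. Eliminating $E$ turns $F$ into a quadratic form in $(U,d)$:
\begin{equation}\label{split}
F(v)=\lambda N(v)+\Phi(v),\qquad \Phi(v)=\lambda_1d_v^2+\lambda_2(U_v-d_v)^2,
\end{equation}
where
\begin{equation}
\lambda_1=\frac{\beta\,[1-G(r,\pi/2)]}{\Delta}>0,\qquad\lambda_2=\frac{a}{\delta r^2}>0,\qquad\lambda=\lambda_1+\lambda_2 .
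\end{equation}

\emph{Step 3: an inequality for each arc.} We claim that every $v=v_i$ satisfies
\begin{equation}\label{key}
\Phi(v-u)\ge\lambda\,[1-N(v)] .
\end{equation}
This is clear if $N(v)\ge1$, which includes all equatorial particles. Otherwise Eq.~(\ref{shell}) gives
\begin{equation}\label{vort}
0<W^2-U^2+d^2\le d^2-D^2=\cos^2\theta\Big(a^2E^2-\frac{L^2}{\sin^2\theta}\Big)\le a^2E^2 .
\end{equation}
Thus $|L|<a|E|$. Together with $U>0$, this implies $E>0$ and $d<0$. Since $r>a$, we have $\delta U=r^2E+a|d|>a(aE+|d|)$. It follows that
\[
W^2>U^2-d^2>\Big(\frac{a^2}{\Delta}-1\Big)(aE+|d|)^2 .
\]
On the other hand, Eq.~(\ref{neg}) and $U_u^2=1+d_u^2$ give $d_u^2>\Delta/(a^2-\Delta)$. Combining the two,
\begin{equation}
|d_u|-|d_v|>\frac{aE}{|W|},\qquad U_v^2<1+d_v^2<1+d_u^2=U_u^2 .
\end{equation}
Because $U_u-d_u=U_u+|d_u|$, both $|d_v-d_u|$ and $|(U_v-d_v)-(U_u-d_u)|$ exceed $aE/|W|$. So $\Phi(v-u)\ge\lambda a^2E^2/W^2$, and Eq.~(\ref{key}) follows from Eq.~(\ref{vort}).

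\emph{Step 4: comparison.} Let $\Phi(\cdot,\cdot)$ be the bilinear form of $\Phi$. Equations~(\ref{split}) and (\ref{key}) give
\[
F(v_i)\ge\lambda-\Phi(u)+2\Phi(u,v_i).
\]
We apply Eq.~(\ref{Wprime}) to each arc and to the comparison photon:
\begin{equation}
-2\Pi'\ge\sum|W_i|F(v_i)\ge[\lambda-\Phi(u)]\,\Pi+2\Phi(u)\,\cW,\qquad -2\cW'=[\lambda+\Phi(u)]\,\cW .
\end{equation}
With $q=\lambda-\Phi(u)$, subtraction gives $2(\Pi-\cW)'+q\,(\Pi-\cW)\le0$. Hence the continuous function
\[
(\Pi-\cW)\exp\Big(\tfrac12\int q\,d(r^2)\Big)
\]
is nonincreasing in $r$.

As $r\to r_+$ we have $|W_i|=U_i+O(\delta)$ and $\cW=\cU+O(\delta)$, so $\Pi-\cW\to0$. Also $u\to(1,0)$, while $\lambda_1$ grows like $\delta^{-2}$ and $\lambda_2$ like $\delta^{-1}$. So $q>0$ near the horizon, and the exponential stays bounded there. We conclude that $\Pi\le\cW$ on $(r_+,r_1)$. Then $\Pi(r_1)\le\cW(r_1)=0$, which contradicts Step 1. \hfill$\square$

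The proof uses only the part of the cascade in $r<r_{ph}$. The bound therefore also holds if mirrors or other devices redirect the particles finitely many times outside that radius.

\section{Analytical results}\label{sec:results}

\subsection{Maximum yield}

The update rule~(\ref{update}) is meaningful for small steps. We say that a sequence has step size $\epsilon$ if $|\cL_n|$, and the $|E|$ and $|L|$ of every particle, are at most $\epsilon$ in units of the initial mass $M_0$. Let $Y_\epsilon$ be the supremum of the extracted energy $M_0-M_n$ over all such sequences.

\begin{theorem}\label{thmYield}
Let $M_*(J)$ solve
\begin{equation}\label{ode}
\frac{dM}{dJ}=\Omega_*(M,J/M,l),\qquad M_*(J_0)=M_0 ,
\end{equation}
and put $M_f=M_*(0)$. Then $Y_\epsilon\to Y=M_0-M_f$ as $\epsilon\to0$. Two-body decays suffice to approach $Y$. For $l=0$, the limit is the same if each step is an arbitrary cascade.
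\end{theorem}

\emph{Proof.} By Lemma~\ref{lemG}, $r_\gamma$ depends smoothly on $\theta$ and on the BH parameters. So $\Omega_*$ is locally Lipschitz. It also obeys $\Omega_*\le a/(M^2+a^2+l^2)$. Along the solution we therefore have
\begin{equation}\label{rate}
M\frac{da}{dJ}=1-a\Omega_*>0,\qquad f\equiv\frac{d\ln M}{da}=\frac{\Omega_*}{1-a\Omega_*}\le\frac{a}{M^2+l^2},\qquad\frac{d(M^2-a^2)}{da}\le0 .
\end{equation}
As $J$ decreases, $M^2+l^2-a^2$ thus stays at or above its initial value. Then $f$ is bounded, $M$ stays away from zero, and the solution exists down to $J=0$. By Eq.~(\ref{ac}) and uniqueness, there is a $J_f\in(0,J_0]$ such that $\Omega_*>0$ along the solution for $J>J_f$, and $M_*=M_f$ for $J\le J_f$.

For the upper bound, let $h_n=|\cL_n|$ and $e_n=M_*(J_n)-M_n$. We work in the compact set of subextremal states with $0\le J\le J_0$ and $M_*(J)-c\le M\le M_0$, for a small fixed $c>0$. No gain is possible in this set near $J=0$, so $J_n$ stays positive for small $\epsilon$. Equation~(\ref{main}) gives
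\[
e_{n+1}\le e_n+Ch_n(|e_n|+\epsilon),
\]
with $C$ independent of the sequence. Since $\sum h_n\le J_0$, induction gives $e_n\le\epsilon\,[\exp(CJ_0)-1]$ for small $\epsilon$. The sequence thus remains in the compact set, and $M_n\ge M_f-O(\epsilon)$. By Theorem~\ref{thmCascade}, this argument also covers cascades when $l=0$.

For the lower bound we may assume $J_f<J_0$. Fix $J'\in(J_f,J_0)$. On a compact neighborhood of the solution between $J'$ and $J_0$ we have $\Omega_*>0$. The decays of Theorem~\ref{thmEvent}(c) can be rescaled freely and persist under small changes of the BH. By compactness, for all small $h$ every state in the neighborhood admits a decay of step size $\epsilon$ with $|\cL|=h$ and $\Omega_*-\epsilon\le\cE/\cL\le\Omega_*$. These decays form an Euler scheme for Eq.~(\ref{ode}), which reaches $J'$ with $M=M_*(J')+O(\epsilon)$. Now let $\epsilon\to0$ and then $J'\to J_f$. \hfill$\square$

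\subsection{Kerr BH}

For $l=0$, Eq.~(\ref{ode}) can be integrated in closed form. As in Bardeen's treatment of spin-up by accretion~\cite{Bardeen}, we use the orbital radius as the variable. At $\hat r=\hat r_{ph}\le2$,
\begin{equation}
\hat a=\frac{\sqrt{\hat r}\,(3-\hat r)}{2},\qquad\hat\delta=\frac{\sqrt{\hat r}\,(\hat r-1)}{2},\qquad M\Omega_*=\frac{2(2-\hat r)}{\sqrt{\hat r}\,(\hat r^2-3\hat r+6)} .
\end{equation}
With $J=\hat aM^2$, Eq.~(\ref{ode}) becomes
\begin{equation}\label{IK}
-\frac{d\ln M}{d\hat r}=-\frac{M\Omega_*}{1-2\hat aM\Omega_*}\frac{d\hat a}{d\hat r}=\frac{3(2-\hat r)}{2\hat r(6-\hat r)}=\frac{d}{d\hat r}\ln\big[\sqrt{\hat r}\,(6-\hat r)\big]\equiv I_K(\hat r).
\end{equation}
The process ends at $\hat r=2$. The lowest mass that can be approached from a given state is therefore
\begin{equation}\label{Mbal}
M_{bal}=M\,\frac{\sqrt{\hat r_{ph}}\,(6-\hat r_{ph})}{4\sqrt2}\quad\text{for }\hat a\ge\frac1{\sqrt2},\qquad M_{bal}=M\quad\text{for }\hat a\le\frac1{\sqrt2} .
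\end{equation}

This \emph{ballistic mass} is constant along the solutions of Eq.~(\ref{ode}), and it increases with $M$ at fixed $J$. So $dM_{bal}$ is a positive multiple of $dM-\Omega_*dJ$. By Theorem~\ref{thmCascade}, $dM_{bal}\ge0$ in every cascade of test particles, including those that spin the BH up. For a nearly extremal BH, $\hat r_{ph}\to1$ and
\begin{equation}\label{kerrY}
\frac{Y}{M_0}\to1-\frac{5}{4\sqrt2}\simeq11.61\% .
\end{equation}
About $60\%$ of the rotational energy $M-M_{irr}$, where $M_{irr}$ is the irreducible mass, is thus out of reach of these processes.

A large part of the optimum is already available in the protocol of Ref.~\cite{Ruffini2} if the decay radius is allowed to move. In that protocol the decays occur at equatorial turning points and the parent has $E=\mu$. This requires $\hat a>z(2-z)$, where $z=\sqrt{\hat r_p}$~\cite{Ruffini2}. Splitting the parent into multiples of $k_\pm$ attains $\cE/\cL=\Omega(r_p,\pi/2)$, which is largest at the smallest allowed radius. There $\hat a=z(2-z)$ and $\hat\delta=\sqrt2\,z(z-1)$. The same computation as in Eq.~(\ref{IK}), from $z=1$ to $z=\sqrt2$, gives
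\begin{equation}\label{mb}
\frac{d\ln M}{dz}=-\frac1z+\frac{1+\sqrt2}{2+2\sqrt2-z},\qquad
1-\frac{M_{\rm final}}{M_0}=1-\frac1{\sqrt2}\left(\frac{1+2\sqrt2}{2+\sqrt2}\right)^{1+\sqrt2}\simeq6.77\% .
\end{equation}

\subsection{KTN BH}

For $l\ne0$ we enclose the solution of Eq.~(\ref{ode}) between two simpler ones. For $\eta=0$ or $\eta=l^2$, let $\Sigma_\eta=r^2+\eta$ and let $r_\eta$ solve $2\delta(\delta+a)=\beta\Sigma_\eta$. This root is unique by the proof of Lemma~\ref{lemG}. Put $f_\eta=\max(a-\delta,0)/\Sigma_\eta$ at $r_\eta$. Then the rate $f$ of Eq.~(\ref{rate}) obeys
\begin{equation}
f_{l^2}\le f\le f_0 .
\end{equation}
The lower bound is the choice $\theta=\pi/2$ in Eq.~(\ref{Omstar}). The upper bound follows from $A\le a$ and $\Sigma\ge r^2$ in Eq.~(\ref{GOm}). The final masses of the equations $d\ln M/da=f_\eta$ therefore enclose $M_f$.

In the rest of this section, lengths are in units of the current mass $M$. We write $r=r_\eta$ and
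\begin{equation}
x=r-1,\qquad g_0=r(2-r),\qquad g=a^2-\Delta=g_0+l^2,\qquad S=(a+\delta)^2=r+l^2+\eta x/r .
\end{equation}
Then $a=(S+g)/(2\sqrt S)$ and $f_\eta=g/(\Sigma_\eta\sqrt S)$, and extraction ends at $g=0$. Differentiating at a fixed value of the dimensionful charge gives
\begin{equation}\label{Ieta}
I_\eta\equiv-\frac{d\ln M}{dr}=\frac{gx}{B}\left(1-\frac{\Sigma_\eta^2}{4Sr^3}\right),\qquad B=S\Sigma_\eta-gg_0-\frac{gx\Sigma_\eta}{2S}.
\end{equation}
For $l=0$ these reduce to $I_K$ and $B_0=r^2x(6-r)/2$. In general, the inequalities $S\ge r+l^2$ and $r^2\le\Sigma_\eta\le rS$ give $B\ge B_0+\frac32l^2xr$.

We now take the initial data of Ref.~\cite{AAY}, $\hat a=1$ and $\hat l=0.2$. As long as $M\ge0.9M_0$, we have $l^2\le0.05$ and $r\le2.025$, and $r$ increases as the BH spins down. The formula for $a$ shows that initially $r_0>1.23$ and $r_{l^2}<1.25$.

For $\eta=0$, the bracket in Eq.~(\ref{Ieta}) is at most $\frac34(1+l^2/3)$. Hence
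\begin{equation}
\ln\frac{M_0}{M_f}\le1.017\left[\int_{1.23}^{2}I_K\,dr+\frac{0.075}{3.975}\int_{1.23}^{2.025}\frac{dr}{r^2}\right]<1.017\,(0.0671+0.0061)<0.0745 .
\end{equation}
The same estimate applies to every initial part of the evolution, so $M$ never falls to $0.9M_0$.

For $\eta=l^2$ and $1.25\le r\le2$, we use
\[
S\Sigma_\eta\le r^3+2l^2\Sigma_\eta,\qquad g\ge g_0\ge0,\qquad g\Sigma_\eta-g_0rS=l^2(\Sigma_\eta-2xg_0)\ge0 .
\]
These give $B\le B_0+2l^2\Sigma_\eta\le1.174\,B_0$. The bracket in Eq.~(\ref{Ieta}) is at least $1-\Sigma_\eta/(4r^2)\ge0.742$. So $I_\eta\ge0.84\,I_K$, and
\begin{equation}
\ln\frac{M_0}{M_f}\ge0.84\int_{1.25}^2I_K\,dr>0.053 .
\end{equation}
Together the two bounds give
\begin{equation}\label{ktnY}
5.1\%<Y/M_0<7.2\% .
\end{equation}
Table~\ref{tab} compares these results with the earlier ones.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\hline\hline
 & Kerr, $\hat a\to1$ & KTN, $\hat a=1$, $\hat l=0.2$\\
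\hline
Best tabulated fixed-radius sequence in Refs.~\cite{Ruffini2,AAY} & $1.16\%$ & $0.98\%$\\
Optimum, Eqs.~(\ref{kerrY}) and (\ref{ktnY}) & $11.61\%$ & between $5.1\%$ and $7.2\%$\\
Extractable energy at fixed horizon area~\cite{Christodoulou,AAY} & $29.29\%$ & $23.18\%$\\
\hline\hline
\end{tabular}
\caption{Energy as a fraction of the initial BH mass. The last KTN entry is taken from the revised version of Ref.~\cite{AAY}.}
\label{tab}
\end{table}

\section{Conclusions}\label{sec:concl}

We have found the maximum yield of the repetitive Penrose process for neutral test particles. In the KTN spacetime, a decay or collision can gain energy exactly in the region $r_\gamma(\theta)<r<r_E(\theta)$. The energy gained per unit of angular momentum removed has the sharp bound $\Omega_*$. Decays that follow the inner boundary of the photon region approach the optimal yield, and they stop at the spin given by Eq.~(\ref{ac}). For the BH studied in Ref.~\cite{AAY}, this yield is more than five times the tabulated one, and less than a third of the extractable energy.

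For the Kerr BH, no finite cascade of decays and collisions can do better. The ballistic mass of Eq.~(\ref{Mbal}) then replaces the irreducible mass as the sharp limit, and at most $11.6\%$ of the mass can be extracted.

These results have several limits. First, we optimized the total yield and not the energy return on investment, which is small for the decays of Theorem~\ref{thmEvent}(c). Second, for $l\neq0$ the total yield uses the update rule~(\ref{update}). Other choices of the conserved NUT quantity have been proposed~\cite{Yang}; they would change Eq.~(\ref{ode}) but not Theorem~\ref{thmEvent}. Third, the bound for cascades is proved only for $l=0$. Finally, the bounds do not apply to charged particles, waves or magnetic stresses.

\end{document}
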